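\documentclass[10pt,a4paper]{report}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\artanh}{artanh}
\title{Redshift and an Exact Distance--Redshift Relation\\ in a Universe of Randomly Placed Discrete Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}

We study light in exact solutions of Einstein's equations in which a fraction $f$ of the matter sits in randomly placed point masses of unequal size. We prove that, as the cells around the masses shrink, the redshift approaches its FRW value, and we find the leading deviation. The angular diameter distance $D_A$ does not approach its FRW value. It tends to a random limit that is independent of the mass spectrum and of the short-range clustering. For this limit we obtain an exact law. If $n$ is the number of caustics crossed, the mean of the wave amplitude $i^n/D_A$ is the reciprocal of the Dyer--Roeder distance with the \emph{complex} smoothness parameter $\alpha=1-f+if$. The law holds at every redshift and includes the shear, the caustics and the coupling between the masses to all orders.

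\tableofcontents

\chapter{Introduction}

Our aim is to find the redshift and the distance of a source seen through a universe made of many separate masses, irregular in position and in size. We ask in particular which differences from Friedmann--Robertson--Walker (FRW) optics survive when the masses become very small and very numerous.

The motivation comes from the lattice universe of Lindquist and Wheeler \cite{lw}. Shalaby \cite{shalaby}, following Clifton and Ferreira \cite{cf}, arrived at the approximate relation $1+z\simeq(1+z_{\rm FRW})^{\langle\gamma\rangle}$, with $\langle\gamma\rangle$ near $0.7$. He concluded that averaging the matter changes the optics, and named unequal, irregularly placed masses as the next case to treat. That lattice is not an exact solution, however, and Clifton, Ferreira and O'Donnell \cite{cfo} found numerically that a better choice of the cells gives $\langle\gamma\rangle\simeq0.98$.

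Most later work concerns the distance. Ray tracing in relativistic lattices \cite{bent,sfc} gave values close to those of an empty beam. In the exact Einstein--Straus model, Fleury \cite{fleury} derived the Kantowski--Dyer--Roeder distance \cite{kant,dr}, with smoothness parameter $\alpha=1-f$, for rays on which the shear is negligible. The shear has been included at low optical depth \cite{lee}, by Monte Carlo methods \cite{hw}, and as a Gaussian noise \cite{flu}. Most recently it was treated as a jump process in the Born approximation, where the effects of the lenses simply add \cite{bv}.

We make none of these approximations. In a flat random Einstein--Straus universe whose cells fill a fraction $f$ of space, we prove that as the present cell radii $R_0$ tend to zero,
\begin{align}
\ln\frac{1+z}{1+z_{\rm FRW}}&=-\frac{3}{10}\,f\,\Omega_m H_0^2\langle R_0^2\rangle\,z_{\rm FRW}\,\bigl(1+o(1)\bigr),\label{I1}\\
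\EE\left[\frac{i^{\,n}}{D_A(z)}\right]&=\frac{1}{D_{1-f+if}(z)}.\label{I2}
\end{align}
Here $\langle R_0^2\rangle$ is weighted by mass, $n$ counts the caustics, and $D_\alpha$ is the Dyer--Roeder distance. The mean in \eqref{I2} is taken in the limiting distribution of $(D_A,n)$, which we identify. Equation \eqref{I2} and the limit theorem behind it are the main results. We know of no earlier exact evaluation of this or any other moment of the amplitude for point masses spread in three dimensions.

Chapter 2 collects the facts about light beams that we need. Chapter 3 describes the two exact geometries and estimates the effect of one cell. In Chapter 4 we build the random universe, prove the results, and discuss their scope.

Throughout, $G=c=1$ and the signature is $(+,-,-,-)$. Rays are followed from the observer into the past. A prime denotes $d/d\lambda$, where the affine parameter $\lambda$ vanishes at the observer and is scaled so that the observed frequency is $1$.

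\chapter{Light Beams in Einstein's Theory}

\section{The Jacobi matrices and the distance}\label{s:jac}

In a parallel-transported screen basis, a narrow beam obeys $J''=\mathcal RJ$, where $\mathcal R$ is the real symmetric $2\times2$ optical tidal matrix.\footnote{A review is given in Section 1 of \cite{fleury}.} Let $A$ and $B$ be the solutions with $A(0)=B'(0)=\id$ and $A'(0)=B(0)=0$. The angular diameter distance is
\[D_A=|\det B|^{1/2}.\]
We write the trace-free part of a symmetric matrix as
\[S(w)=\begin{pmatrix}w_1&w_2\\ w_2&-w_1\end{pmatrix},\qquad w\in\mathbb R^2.\]

Since $\mathcal R$ will become very singular, we use its integral $\Sigma(\lambda)=\int_0^\lambda\mathcal R\,d\lambda$, as is done for distributional potentials in \cite{ss}. With $P=J'-\Sigma J$, the beam equation becomes
\begin{equation}\label{sys}
J'=\Sigma J+P,\qquad P'=-\Sigma^2J-\Sigma P.
\end{equation}
This system defines $A$ and $B$ for every $\Sigma\in L^2$. Its coefficients, as elements of $L^1$, depend continuously on $\Sigma\in L^2$. By Gronwall's inequality, \emph{convergence of $\Sigma$ in $L^2$ implies uniform convergence of $J$ and $P$.}

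A jump $\Delta\Sigma$ is a thin lens: it changes $J'$ by $\Delta\Sigma\,J$. Let $B(\lambda_2,\lambda_1)$ denote the Jacobi matrix with its vertex at $\lambda_1$. Inserting a jump at an intermediate point $\lambda$ has the effect
\begin{equation}\label{insert}
B(\lambda_2,\lambda_1)\longrightarrow B(\lambda_2,\lambda_1)+B(\lambda_2,\lambda)\,\Delta\Sigma\,B(\lambda,\lambda_1).
\end{equation}

\section{Counting the caustics}\label{s:count}

For $\delta>0$, take $J=B+i\delta A$. The conserved Wronskians are $J^TJ'-J'^TJ=0$ and $J^\dagger J'-J'^\dagger J=-2i\delta\id$. Therefore $J$ is always invertible, $W=J'J^{-1}$ is symmetric, and
\begin{equation}\label{imW}
\operatorname{Im}W=-\delta\,(JJ^\dagger)^{-1}<0.
\end{equation}
We define $(\det J)^{1/2}$ by continuity in $\lambda$, starting from the value $i\delta$.

Where $\det B\neq0$, the matrix $B^{-1}A$ is real and symmetric. If $g_1,g_2$ are its eigenvalues, then $\det J=\det B\,(1+i\delta g_1)(1+i\delta g_2)$. Hence
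\begin{equation}\label{ndef}
\arg\det J=\arctan\delta g_1+\arctan\delta g_2-\pi n
\end{equation}
for an integer $n$, which by continuity does not depend on $\delta$.

This integer is the Morse--Maslov index, i.e.\ the number of conjugate points passed, counted with multiplicity \cite{arnold}. Indeed $(B^{-1}A)'=-B^{-1}(B^{-1})^T<0$, so the $g_k$ decrease, and they pass from $-\infty$ to $+\infty$ at the conjugate points. For singular $\Sigma$ we take \eqref{ndef} as the definition of $n$. It is locally constant in $(\Sigma,\lambda)$ wherever $\det B\ne0$. We also see that
\begin{equation}\label{dom}
|\det J|^{-1/2}\le\frac1{D_A},\qquad \lim_{\delta\to0}(\det J)^{-1/2}=\frac{i^{\,n}}{D_A}.
\end{equation}
The quantity $i^n/D_A$ is, up to a redshift factor, the amplitude of a wave in geometrical optics, including its phase shift of $\pi/2$ at each caustic.

\section{The wave attached to a beam}\label{s:wave}

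To $J$ we attach the usual Gaussian beam \cite{ak},
\begin{equation}\label{psi}
\psi_\lambda(\xi)=(\det J)^{-1/2}\exp\left(-\tfrac i2\,\xi^TW\xi\right),\qquad \xi\in\mathbb R^2.
\end{equation}
Equation \eqref{imW} gives $\int|\psi_\lambda|^2d^2\xi=\pi/\delta$.

Where $\Sigma$ is constant, $W'=-W^2$ and $(\ln\det J)'=\operatorname{tr}W$. At a jump, $W$ increases by $\Delta\Sigma$. In these two cases, respectively,
\begin{equation}\label{rules}
\psi'=-\tfrac i2\nabla_\xi^2\psi,\qquad\qquad \psi\longrightarrow \exp\left(-\tfrac i2\,\xi^T\Delta\Sigma\,\xi\right)\psi.
\end{equation}
Both rules are linear in $\psi$, and this is what will allow us to average exactly.

\chapter{Light in Two Exact Solutions}

\section{Friedmann--Robertson--Walker geometry}\label{s:frw}

We take $ds^2=d\tau^2-a^2|d\mathbf y|^2$, with dust of density $\rho=\rho_0a^{-3}>0$ and $H^2=8\pi\rho/3+\Lambda/3$, where $\Lambda\ge0$. Today $a=1$, and $\Omega_m=8\pi\rho_0/3H_0^2$. A ray of frequency $\omega$ has $\mathcal R=-4\pi\rho\omega^2\id$.

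In the unperturbed geometry $\omega=1/a=1+z$. If $\chi$ is the comoving distance, we have
\begin{equation}\label{K}
dz=H\,d\chi,\qquad d\lambda=a^2d\chi,\qquad dK:=4\pi\rho\omega^2d\lambda=4\pi\rho_0a^{-3}d\chi,\qquad K(0)=0.
\end{equation}
The Dyer--Roeder distance \cite{dr} is the solution of
\begin{equation}\label{DR}
D_\alpha''=-\alpha K'D_\alpha,\qquad D_\alpha(0)=0,\quad D_\alpha'(0)=1.
\end{equation}
The FRW distance is $D_1$ and the empty-beam distance is $D_0$.

We allow $\alpha$ to be complex. Every solution $D$ of the differential equation satisfies $(\operatorname{Im}D'\bar D)'=-(\operatorname{Im}\alpha)K'|D|^2$. Therefore, if $\operatorname{Im}\alpha>0$, neither $D_\alpha$ nor the solution with initial data $(i\delta,1)$ vanishes at any $\lambda>0$.

\section{Schwarzschild geometry inside a cell}

Following Einstein and Straus \cite{es}, we remove the dust from a comoving ball with centre $\eps\mathbf c$ and radius $\eps\sigma$, and put the mass
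\[m=\tfrac{4\pi}3\rho_0\eps^3\sigma^3\]
at its centre.\footnote{The mass may be a black hole or any static spherical body of radius $O(\eps^2)$. The rays used below never come that close.} With $\mathbf x=a(\mathbf y-\eps\mathbf c)$ and $r=|\mathbf x|$, the metric is
\begin{equation}\label{PG}
ds^2=d\tau^2-\Bigl|d\mathbf x-v\,\frac{\mathbf x}{r}\,d\tau\Bigr|^2,\qquad
v^2=\begin{cases}2m/r+\Lambda r^2/3,& r\le R=a\eps\sigma,\\ H^2r^2,& r\ge R.\end{cases}
\end{equation}
The junction conditions hold with no surface layer \cite{es,fleury}. Any family of disjoint cells therefore gives an exact solution, and the wave vector, $J$ and $J'$ are continuous at the boundaries.

\subsection{The geodesic equations}

Let $\omega=-\tau'$ be the frequency, and $\mathbf e$ the unit direction of the backward ray, for the observers normal to the surfaces of constant $\tau$. Then $\mathbf x'=\omega(\mathbf e-v\mathbf x/r)$.

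Inside the cell the Killing energy $E$ and the angular momentum $L=|\mathbf x\times\mathbf x'|$ are conserved, and $r'^2=E^2-L^2(1-v^2)/r^2$. It follows that
\begin{equation}\label{geo}
\omega=\frac{E+vr'}{1-v^2},\qquad \mathbf x''=-\frac{3mL^2}{r^5}\,\mathbf x,\qquad (rr')'=E^2+\frac{\Lambda L^2}3-\frac{mL^2}{r^3}.
\end{equation}
By reflection symmetry, the normal to the orbital plane is parallel transported. If this plane makes the angle $\phi$ with the first screen vector, the tidal matrix is \cite{cfo,fleury}
\begin{equation}\label{tidal}
\mathcal R=\frac{3mL^2}{r^5}\,S(\cos2\phi,\sin2\phi).
\end{equation}

\subsection{Crossing one cell}\label{s:cross}

Subscripts $1$ and $2$ refer to entry and exit. Continue the incoming ray as a straight comoving line, and let $\eps\beta$ be its offset from the centre, written in the screen basis. Then $\phi$ is the polar angle of $\beta$. We put
\[b=a_1\eps|\beta|,\qquad t=(1-|\beta|^2/\sigma^2)^{1/2},\]
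so that $L=\omega_1b$. We assume that $a_1$, $\omega_1$ and $\sigma$ lie in fixed compact subsets of $(0,\infty)$, and that
\begin{equation}\label{notclose}
\tfrac12\eps^{3/5}\le|\beta|<\sigma.
\end{equation}
The estimates in the rest of this chapter are uniform under these conditions as $\eps\to0$. In particular, $m/b=O(\eps^{7/5})$.

As long as $|\mathbf x'-\mathbf x_1'|\le\omega_1/4$, the coordinate $\mathbf x\cdot\mathbf e_1$ grows at a rate of at least $\omega_1/2$, and $r\ge L/|\mathbf x'|\ge b/2$. Using $r\geq\max(b/2,|\mathbf x\cdot\mathbf e_1|)$ in \eqref{geo}, we get
\begin{equation}\label{bend}
\mathbf x'=\mathbf x_1'+O(m/b).
\end{equation}
By continuity this holds for the whole crossing, which has affine length $\ell=O(\eps)$. Since $v=O(\eps^{3/2}r^{-1/2})$, we also have $\omega=\omega_1+O(v)$, $\omega'=O(v/r)$ and $\int v\,d\lambda=O(\eps^2)$. Therefore
\begin{equation}\label{move}
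\mathbf y'=\frac{\omega_1}{a_1}\,\mathbf e_1+O(\eps),\qquad \tau_1-\tau_2=\omega_1\ell+O(\eps^2).
\end{equation}

Next consider $Q=r^2/a^2$, which is constant on the boundary. At entry $Q'=-2\eps\sigma t\,\omega_1/a_1$. The last of equations \eqref{geo} and the bounds above give $Q''=2(\omega_1/a_1)^2(1+O(\eps))$. So $Q$ has a single minimum, at a point $\lambda_0$ which divides the crossing in the ratio $1+O(\eps)$. At that point $r'=O(\eps)$, and hence $r=b(1+O(\eps))$. We conclude, even for grazing rays, that
\begin{equation}\label{chord}
\ell=\frac{2a_1\eps\sigma t}{\omega_1}\bigl(1+O(\eps)\bigr),\qquad r^2=\bigl[b^2+\omega_1^2(\lambda-\lambda_0)^2\bigr]\bigl(1+O(\eps)\bigr).
\end{equation}
Any power of $r$ can thus be integrated along the straight chord, with relative error $O(\eps)$. For \eqref{tidal} this gives
\begin{equation}\label{q}
\int\mathcal R\,d\lambda=\frac{\eps\omega_1}{a_1^2}\,S(q)\bigl(1+O(\eps)\bigr),\qquad
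q(\beta,\sigma)=\frac{8\pi\rho_0\sigma^3}{3}\,\frac{3t-t^3}{|\beta|^2}\,(\cos2\phi,\sin2\phi).
\end{equation}

Finally, on the boundary $\omega\mathbf e=\mathbf x'+\omega H\mathbf x$. The difference $\mathbf x_2-\mathbf x_1$ is parallel to $\mathbf e_1$ up to $O(\eps^2)$, and $\omega H$ changes by $O(\eps)$. With \eqref{bend}, we obtain
\begin{equation}\label{turn}
|\mathbf e_2-\mathbf e_1|=O(\eps^2/|\beta|).
\end{equation}
The screen basis turns through the same angle about the normal to the orbit.

\subsection{The redshift across one cell}

In FRW geometry $a\omega$ is constant. Its change across a cell is the Rees--Sciama effect \cite{rs,dyer}, whose leading term is known (see \cite{ckd}). We derive this term because we need a uniform bound on the remainder.

In this subsection only, we rescale $\lambda$ so that $E=1$. The sign $\simeq$ means equality up to $O(\eps^4\ln\eps^{-1})$, and $[F]=F_2-F_1$. We put
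\[u=rr',\quad h=v/r,\quad R=\sqrt{R_1R_2},\quad \zeta=\ln(R_1/R_2),\quad H=h(R),\quad M=m/R^3.\]
With $\partial=r\,d/dr$, the values at $r=R$ are
\[\partial h=-\frac{3M}H,\qquad \partial^2h=\frac{9M}H-\frac{9M^2}{H^3},\qquad \partial(v^2)=(2H^2-6M)R^2.\]
On the boundary $a\propto r$, so \eqref{geo} gives the exact relation
\begin{equation}\label{exact}
[\ln a\omega]=-\zeta+[\ln(1+hu)]-[\ln(1-v^2)].
\end{equation}

The time $\int\omega\,d\lambda$ taken by the photon equals the time $\int_{R_2}^{R_1}dr/v$ taken by the boundary. By \eqref{geo}, this says that
\[\int\frac{d\lambda}{1-v^2}=\int_{R_2}^{R_1}\frac{d\ln r}{h(1-v^2)}.\]
On the left, $\int v^4d\lambda=O(m^2/b)=O(\eps^4)$. On the right we expand about $\ln R$. The result is
\[\zeta\simeq H\ell-H^3R^2\ell+H\!\int v^2d\lambda+\frac38MH\ell^3-\frac{9M^2}{8H}\ell^3.\]

Since $u'=1+O(\eps)$, we have $\tfrac12\ell(u_1+u_2)\simeq\int u\,d\lambda=\tfrac12[r^2]\simeq-HR^2\ell$. The terms in the expansion of \eqref{exact} are then
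\begin{align*}
[hu]&\simeq H[u]+\tfrac98\bigl(MH-M^2/H\bigr)\ell^3-3MHR^2\ell, & \tfrac13[h^3u^3]&\simeq\tfrac1{12}H^3\ell^3,\\
-\tfrac12[h^2u^2]&\simeq H^3R^2\ell-\tfrac34MH\ell^3, & [v^2]&\simeq(6M-2H^2)HR^2\ell.
\end{align*}
Adding these to $-\zeta$, we get
\[[\ln a\omega]\simeq H\Bigl([u]-\ell-\int v^2d\lambda+3MR^2\ell+\tfrac1{12}H^2\ell^3\Bigr).\]
By \eqref{geo} and \eqref{chord},
\[[u]-\ell\simeq\frac{\Lambda b^2\ell}3-\frac{m\ell}R,\qquad \int v^2d\lambda\simeq4m\artanh t+\frac\Lambda3\Bigl(b^2\ell+\frac{\ell^3}{12}\Bigr).\]
Since $H^2=2M+\Lambda/3$, the terms in $\Lambda$ cancel. With $\ell=2Rt(1+O(\eps))$, we are left with
\begin{equation}\label{p}
[\ln a\omega]=-4Hm\,p(\beta,\sigma)+O(\eps^4\ln\eps^{-1}),\qquad p=\artanh t-t-\tfrac13t^3.
\end{equation}
For $|\beta|\ge\sigma$ we set $t=p=0$ and $q=0$.

\chapter{A Random Discrete Model for the Universe}

\section{Introduction}

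We now place many cells in one spacetime and follow a true null geodesic through them. The impact parameters are not drawn independently, as they are in \cite{hw,flu}. They are determined by the positions of the cells and by the earlier deflections.

Three earlier ideas guide the calculation. Nityananda and Ostriker \cite{no} found that the shear of a single plane of random stars has a two-dimensional Cauchy distribution (see also \cite{prt}). Holz and Wald \cite{hw} argued, in a Newtonian approximation, that lensing by point masses is essentially independent of their masses and clustering. In solid state physics, Lloyd \cite{lloyd} showed that averaging over a scalar Cauchy potential amounts to making the energy complex (see also \cite{ctt}). Our disorder is a trace-free matrix whose values at different places do not commute, and we shall show that a rule of Lloyd's type nevertheless holds for the amplitude.

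\section{The model construction}\label{s:model}

We take a random family of balls in $\mathbb R^3$, with centres $\mathbf c_i$ and radii $\sigma_i$, which has the following properties.
\begin{enumerate}
\item For some constant $\sigma_->0$, the radii lie in $[\sigma_-,1]$ and the gap between any two balls is at least $\sigma_-$.
\item The distribution is invariant under translations and rotations.
\item For some constant $d$, the balls centred in two regions more than $d$ apart are independent.
\end{enumerate}
Apart from this, the sizes and the correlations are arbitrary. Let $\mu(d\sigma)$ be the mean number of balls per unit volume with radius in $d\sigma$. The filling fraction $f$, assumed positive, and the mass-weighted mean square radius are
\[f=\frac{4\pi}3\int\sigma^3\mu(d\sigma),\qquad \langle\sigma^2\rangle=\frac{4\pi}{3f}\int\sigma^5\mu(d\sigma).\]
Every $f\in(0,1)$ is possible.\footnote{Scatter candidate balls of radius $\sigma$ at Poisson points, with on average one centre per volume $\frac{4\pi}3(2\sigma)^3$. Keep those which meet neither another candidate nor a ball kept at an earlier stage. As $\sigma\to0$, they cover the fraction $1/(8e)$ of the space that was still free. Finitely many stages bring the filling fraction as close to $1$ as we wish. Shrinking all radii by a common factor then opens the gaps and adjusts $f$.}

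We scale the family by $\eps$, discard the ball containing the origin if there is one, and turn the others into cells \eqref{PG}. A comoving observer at the origin looks today along the $y_3$ axis.

Fix $z_*>0$, and let $\chi_*$ and $\lambda_*$ correspond to it through \eqref{K}. The \emph{source} is the comoving point at which the ray is first outside the open cells with $a\le1/(1+z_*)$. Its redshift is given by $1+z=\omega$, while $1+z_{\rm FRW}=1/a$. We shall see that, with probability tending to one, the source exists and $z_{\rm FRW}=z_*+O(\eps)$.

\section{Following the ray through the cells}\label{s:follow}

We work on a fixed range $0\le\chi\le\chi_+$ with $\chi_+>\chi_*$, and we fix an integer $N\ge2$, on which the constants may depend. We divide the balls into slabs $T_j\le c_{i3}<T_{j+1}$, starting from $T_0=-1$. The even slabs have width $N(d+2)$ and the odd slabs have width $d+2$.

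Each slab has a \emph{reference line}, parallel to the $y_3$ axis. It passes through the point where the ray first reaches the plane $y_3=\eps(T_j-d-2)$. For $j=0$, or if the ray never reaches this plane, we use the axis itself. For a ball $i$ in slab $j$, let $\eps\beta_i$ be the offset of the reference line from its centre.

\subsection{Independence of the slabs}

The balls with $c_{i3}\le T_j-d-1$ determine the reference line of slab $j$. They also determine the slabs $j-2,j-4,\dots$ and their reference lines. By property 3, they are independent of slab $j$.

Condition on these balls and use translation invariance. The slab $j$, as seen from its reference line, then has the same distribution as when seen from a fixed line. Therefore \emph{the even slabs, seen from their reference lines, are independent and identically distributed, with a law that does not depend on $\eps$.} The same is true of the odd slabs.

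In particular, for a slab of width $T$ and an integrable function $F$, Campbell's formula \cite{lp} gives
\begin{equation}\label{camp}
\EE\sum_{i\in\text{slab}}F(\beta_i,\sigma_i)=T\iint F\,d^2\beta\,\mu(d\sigma).
\end{equation}
We apply the law of large numbers to the even and odd slabs separately. For continuous $\varphi$ it gives, in probability and uniformly in $\chi$,
\begin{equation}\label{lln}
\eps\sum_{\eps c_{i3}\le\chi}\varphi(\eps c_{i3})F(\beta_i,\sigma_i)\longrightarrow\int_0^\chi\varphi\,d\chi\iint F\,d^2\beta\,\mu(d\sigma).
\end{equation}

\subsection{The ray stays close to the reference lines}

Consider the event that the balls in our $O(1/\eps)$ slabs satisfy
\begin{equation}\label{good}
\min_i|\beta_i|\ge\eps^{3/5},\qquad \sum_{|\beta_i|\le2}|\beta_i|^{-1}\le\eps^{-21/20}.
\end{equation}
By \eqref{camp} and Markov's inequality, these conditions fail with probabilities $O(\eps^{1/5})$ and $O(\eps^{1/20})$. From now on we assume that they hold.

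Suppose that at each entry to a cell so far, the direction $\mathbf e$, the screen basis and $a\omega$ have been within $\eps^{9/10}$ of their initial values. By \eqref{move}, the ray is a graph over $\chi=y_3$ with slope $O(\eps^{9/10})$. It has met $O(1/\eps)$ cells, so $a$ and $\lambda$ are within $O(\eps^{9/10})$ of their FRW values at $\chi$.

Near each slab, the ray is then within $O(\eps^{19/10})$ of the reference line. The true impact vector at the next cell is therefore $\beta_i+O(\eps^{9/10})$, and it satisfies \eqref{notclose}. By \eqref{turn}, \eqref{p} and \eqref{good}, the accumulated changes of $\mathbf e$, of the screen basis and of $a\omega$, including this cell, are
\[O\Bigl(\eps^2\sum_{|\beta_i|\le2}|\beta_i|^{-1}\Bigr)=O(\eps^{19/20}).\]
For small $\eps$ this is less than $\eps^{9/10}$. By induction over the cells, all these estimates hold on the whole range. In particular, the source exists and its affine parameter tends to $\lambda_*$.

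We may also replace the true impact vectors by the $\beta_i$. This changes $t$, $p$ and $q$ by
\[O\bigl(\eps^{9/20}+\eps^{9/10}|\beta_i|^{-3}\bigr),\]
and only when $|\beta_i|\le2$. The first term covers the cells which are grazed or narrowly missed. By \eqref{camp}, restricted to $|\beta|\geq\eps^{3/5}$, the sum of these errors multiplied by $\eps$ has mean $O(\eps^{3/10})$.

\section{The redshift}

The product $a\omega$ is constant in the dust. So $\ln[(1+z)/(1+z_{\rm FRW})]$ is the sum of \eqref{p} over the cells crossed. The remainders add up to $O(\eps^3\ln\eps^{-1})$. The same bound holds for the boundedly many cells next to the observer or the source.

For the main term, we use
\[\int p\,d^2\beta=\pi\sigma^2\int_0^1 2t\bigl(\artanh t-t-\tfrac13t^3\bigr)dt=\frac{\pi\sigma^2}5,\qquad \int_0^{\chi_*}H\,d\chi=z_*.\]
By \eqref{lln}, the sum divided by $\eps^2$ tends to $-4z_*\cdot\frac{4\pi\rho_0}3\cdot\frac\pi5\int\sigma^5\mu(d\sigma)$. We have proved the following.

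\medskip\noindent\textbf{Result 1.} \emph{In every model of Section \ref{s:model}, as $\eps\to0$,}
\begin{equation}\label{R1}
\frac1{\eps^2}\ln\frac{1+z}{1+z_{\rm FRW}}\longrightarrow-\frac3{10}\,f\,\Omega_mH_0^2\langle\sigma^2\rangle\,z_*\qquad\text{\emph{in probability.}}
\end{equation}

This is \eqref{I1}, with $R_0=\eps\sigma$. The exponent $\langle\gamma\rangle$ therefore tends to $1$, from below.

\section{The continuum limit of the beam}

\subsection{The shear of one slab}

Let $X=\sum_iq(\beta_i,\sigma_i)$, summed over a slab of width $T$. For $k\in\mathbb R^2$, put $\theta_j=1-\exp(ik\cdot q(\beta_j,\sigma_j))$. Telescoping the product $\prod_j(1-\theta_j)$ gives
\[\Bigl|1-e^{ik\cdot X}-\sum_j\theta_j\Bigr|\le\sum_{j<l}|\theta_j||\theta_l|.\]
Also, $|\theta_j|\le C\,U(\beta_j/|k|^{1/2})$, where $U(\beta)=\min(1,|\beta|^{-2})$ is square integrable.

For the single sum, we use \eqref{camp} and integrate over $\phi$. The integrand becomes $1-J_0(|k||q|)$, where $J_0$ is the Bessel function. After rescaling $\beta$ by $|k|^{1/2}$, it is bounded by $CU^2$. Since $\int_0^\infty(1-J_0(x))x^{-2}dx=1$, dominated convergence gives, as $k\to0$,
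\[\frac1{|k|}\,\EE\sum_j\theta_j\longrightarrow T\iint\Bigl[1-J_0\Bigl(\frac{16\pi\rho_0\sigma^3}{3|\beta|^2}\Bigr)\Bigr]d^2\beta\,\mu(d\sigma)=4\pi\rho_0fT.\]

For the double sum, we use the refined Campbell formula \cite{lp}. That is, we integrate over the position of one ball, keeping the others fixed relative to it, and then average over this relative configuration. Only the boundedly many balls within a distance $T+2$ can contribute. A ball at transverse separation $c^\perp$ contributes at most
\[C|k|\int U(\beta)\,U\bigl(\beta-c^\perp/|k|^{1/2}\bigr)\,d^2\beta.\]
The integral is at most $\int U^2$. It tends to zero if $c^\perp\ne0$, which by isotropy is almost surely the case. The double sum therefore has mean $o(|k|)$, and
\begin{equation}\label{cf}
\EE\,e^{ik\cdot X}=1-4\pi\rho_0fT|k|+o(|k|).
\end{equation}
The sizes and the correlations of the cells have dropped out.

\subsection{The limit of the tidal matrix}

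Let $\Gamma(\lambda)$ be the planar Cauchy process which starts at $0$, has independent increments, and satisfies
\begin{equation}\label{Gamma}
\EE\,e^{ik\cdot\Delta\Gamma}=e^{-f|k|\Delta K}.
\end{equation}
Its jumps $w$ form a Poisson process with intensity $f\,dK\,d^2w/(2\pi|w|^3)$. We show that the integrated tidal matrix $\Sigma_\eps$ of the true ray converges in distribution, in $L^2$, to
\begin{equation}\label{Sigma}
\Sigma=-(1-f)K\,\id+S(\Gamma).
\end{equation}

The trace part of $\Sigma_\eps$ is $-\id\int4\pi\rho\omega^2d\lambda$, taken over the dust only. By \eqref{chord}, a cell removes a comoving length $2\eps\sigma t(1+o(1))$ from this integral. Since $\iint2\sigma t\,d^2\beta\,\mu(d\sigma)=f$, equation \eqref{lln} shows that the trace part tends uniformly, in probability, to $-(1-f)K\id$.

We compare the trace-free part with $S(Z_\eps)$, where
\[Z_\eps(\lambda)=\eps\sum_{\eps T_j\le\chi(\lambda)}a(\eps T_j)^{-3}X_j.\]
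Here $X_j$ belongs to slab $j$, and $a(\chi)$ and $\chi(\lambda)$ are the FRW functions. By \eqref{q}, both functions have total variation at most $CV$, where $V=\eps\sum_{|\beta_i|\le2}|\beta_i|^{-2}$. On the event \eqref{good}, $V$ has mean $O(\ln\eps^{-1})$. The two functions differ in four ways.
\begin{enumerate}
\item The true impact vectors are replaced by the $\beta_i$. This error was bounded in Section \ref{s:follow}.
\item The prefactors in \eqref{q} are replaced by FRW values. The error is $O(\eps^{9/10}V)$.
\item The contribution of each cell is moved by $O(\eps^{9/10})$ in $\lambda$. By the triangle inequality, the error in $L^2$ is $O(\eps^{9/20}V)$.
\item $Z_\eps$ includes boundedly many balls which contain the observer or lie behind the observer. Their contribution is at most $\eps$ times a fixed finite random variable.
\end{enumerate}
The difference therefore tends to zero in $L^2$, in probability.

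We now use Skorokhod's theorem (\cite{kall}, Theorem 16.14). It states that if normalized sums of independent identically distributed vectors converge in distribution, then the partial-sum process converges to the corresponding L\'evy process in the Skorokhod topology, and hence in $L^2$. By \eqref{cf}, it applies to the even and to the odd slabs. The smooth weight $a^{-3}$ is inserted by summation by parts.

With \eqref{K}, the even part of $Z_\eps$ converges in distribution to $\frac N{N+1}\Gamma$, and the odd part to $\frac1{N+1}\Gamma$. As $N\to\infty$, the first limit tends to $\Gamma$ and the second to zero. Since $\Sigma_\eps$ does not depend on $N$, the convergence to \eqref{Sigma} follows (\cite{bill}, Theorem 3.2).

In the next section we show that $\det B(\lambda_*)\ne0$ almost surely in the limit. The continuity properties of Sections \ref{s:jac} and \ref{s:count} then give the following.

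\medskip\noindent\textbf{Result 2.} \emph{In every model of Section \ref{s:model}, the values of $(B,D_A,n)$ at the source converge in distribution, as $\eps\to0$, to those given at $\lambda_*$ by equations \eqref{sys} and \eqref{Sigma}. The limit depends on the family of balls only through $f$.}

\section{The mean amplitude exists}\label{s:exists}

The amplitude is infinite at a caustic, so we must check that it can be averaged. For the process \eqref{Sigma}, with $0<f\le1$, we show that
\begin{equation}\label{mom}
\EE\,|\det B(\lambda_*)|^{-s}<\infty\qquad\text{for }0<s<1.
\end{equation}

\subsection{Averaging over one jump}

By \eqref{insert}, the determinant depends on a single jump $w$ at $\lambda$ through a polynomial
\[\Pi(w)=c_0+c_1\cdot w+c_2|w|^2,\qquad c_2=-\det B(\lambda_2,\lambda)\det B(\lambda,\lambda_1).\]
Here $c_0$ is the determinant with this jump deleted.

If $|c_0|+|c_1|+|c_2|=1$, then $\int_{|w|\le2}|\Pi|^{-s}d^2w$ is bounded by a constant depending only on $s$. To see this, we separate three cases.
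\begin{enumerate}
\item If $|c_2|\ge1/100$, then $\Pi=c_2(|w-w_0|^2-x_0)$ with $|w_0|\le50$. Polar coordinates about $w_0$ bound the integral by $C\int_0^{52^2}|x-x_0|^{-s}dx$, which is bounded uniformly in $x_0$.
\item If $|c_2|<1/100$ and $|c_1|\ge1/10$, the derivative of $\Pi$ along $c_1$ is at least $6/100$ on the disc. We integrate in this direction first.
\item Otherwise, $|\Pi|\ge1/2$ on the disc.
\end{enumerate}
Rescaling and summing over the annuli $2^jg<|w|\le2^{j+1}g$, we get, for all coefficients and all $g>0$,
\begin{equation}\label{one}
\int_{|w|>g}|\Pi(w)|^{-s}\frac{d^2w}{|w|^3}\le\frac{C_s}{g}\,\bigl(|c_0|+|c_2|g^2\bigr)^{-s}.
\end{equation}

\subsection{Short intervals}

Let $B$ be the Jacobi matrix across an interval of length $\ell$ in $[0,\lambda_*]$. For $k=0,1,\dots$, let $\Gamma_k$ and $B_k$ be obtained by deleting the jumps larger than $2^{-k}$.

The deleted jumps are independent of $\Gamma_k$, and their number is a Poisson variable with mean at most $C\ell2^k$. Given their positions, they are independent, with density $2^{-k}/(2\pi|w|^3)$ on $|w|>2^{-k}$. By \eqref{one}, averaging over one of them gives at most a constant times the value with that jump deleted. We remove them one by one and then average over their number. For any $s'\in(s,1)$, this gives
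\begin{equation}\label{remove}
\EE\bigl[\,|\det B|^{-s'}\bigm|\Gamma_k\bigr]\le e^{C\ell2^k}|\det B_k|^{-s'}.
\end{equation}

Let $G_k$ be the event that both components of $\Gamma_k$ stay within $1$ of their values at the start of the interval. On $G_k$, equation \eqref{sys} gives $B_k=\ell(\id+O(\ell))$. So $\det B_k\ge\ell^2/2$ for small $\ell$.

Each component of $\Gamma_k$ is a martingale with independent increments, jumps at most $2^{-k}$, and variance at most $C\ell2^{-k}$ over the interval. The exponential maximal inequality, with parameter $2^k$, gives
\[\PP(G_k^c)\le4\exp(-2^k+C\ell2^k)\le4\exp(-2^{k-1})\]
for small $\ell$. Almost surely, then, some $G_k$ occurs.

We split according to the first such $k$, and use H\"older's inequality and \eqref{remove} on $G_k\cap G_{k-1}^c$, where $G_{-1}$ is empty. We find
\[\EE|\det B|^{-s}\le C\ell^{-2s}\sum_{k\ge0}\exp\Bigl(C\ell2^k-(1-s/s')\,2^{k-2}\Bigr).\]
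Hence there is an $\ell_0(s)>0$ such that $\EE|\det B|^{-s}\le C\ell^{-2s}$ for all intervals with $\ell\le\ell_0(s)$.

\subsection{Long intervals}

Choose $s_0\in(s,1)$ and put $\ell_0=\ell_0(s_0)$. Suppose that, for some exponent $s_1\le s_0$ and some $\ell\ge\ell_0$, the mean $\EE|\det B|^{-s_1}$ is bounded over all intervals with length in $[\ell_0/3,\ell]$. We have just shown this for $s_1=s_0$ and $\ell=\ell_0$.

Take an interval $[\lambda_1,\lambda_2]$ with length in $[\ell,3\ell/2]$. Let $I$ be its middle third, and let $g$ be the size of the largest jump in $I$. Then $1/g$ is exponentially distributed with rate $f\int_IdK$, so all its moments are bounded.

We single out the largest jump by Mecke's formula \cite{lp}. This expresses the mean of a sum over Poisson points as an integral over one point added to the process. For $s_2<s_1$, it gives
\begin{align*}
\EE|\det B|^{-s_2}&=\int_If\,dK(\lambda)\;\EE\int_{|w|>g}|\Pi(w)|^{-s_2}\frac{d^2w}{2\pi|w|^3}\\
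&\le C\int_IdK(\lambda)\;\EE\Bigl[g^{-1-2s_2}\,\bigl|\det B(\lambda_2,\lambda)\det B(\lambda,\lambda_1)\bigr|^{-s_2}\Bigr],
\end{align*}
where we used \eqref{one}. The two determinants are independent, and they belong to intervals with lengths in $[\ell_0/3,\ell]$. By H\"older's inequality, the right-hand side is bounded.

We can thus multiply the allowed length by $3/2$, at the cost of an arbitrarily small decrease in the exponent. Finitely many steps reach $\lambda_*$ with the exponent still above $s$. This proves \eqref{mom}.

\section{The distance--redshift relation}

Put $\alpha=1-f+if$, and fix $\delta>0$. We divide $[0,\lambda_*]$ into finitely many pieces, and replace $\Sigma$ by the step function which makes the whole increment of each piece at its right end. By \eqref{rules}, the wave $\psi$ then evolves by free propagations, alternating with multiplications by independent random factors.

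Now $\xi^TS(w)\xi=w\cdot(\xi_1^2-\xi_2^2,\,2\xi_1\xi_2)$, and the last vector has length exactly $|\xi|^2$. Equations \eqref{Gamma} and \eqref{Sigma} therefore give
\begin{equation}\label{key}
\EE\exp\left(-\tfrac i2\,\xi^T\Delta\Sigma\,\xi\right)
=\exp\left(\tfrac i2(1-f)\Delta K|\xi|^2-\tfrac12f\Delta K|\xi|^2\right)
=\exp\left(\tfrac i2\,\alpha\,\Delta K|\xi|^2\right).
\end{equation}
This is the factor produced by the non-random, shear-free jump $-\alpha\Delta K\,\id$. By linearity and independence, $\EE\psi$ is the Gaussian beam \eqref{psi} belonging to the step approximation of $-\alpha K\id$.

Next we refine the division. Almost surely the step functions converge to $\Sigma$ in $L^2$, and they agree with it at $\lambda_*$. So $J$ converges uniformly, $J'(\lambda_*)$ converges, and the waves at $\lambda_*$ converge pointwise in $\xi$. They all have the squared norm $\pi/\delta$, so they also converge in $L^2(\mathbb R^2)$, and by bounded convergence so do their means. The scalar solutions converge as well, by Section \ref{s:jac}. We obtain, for almost every $\xi$,
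\begin{equation}\label{meanpsi}
\EE\,\psi_{\lambda_*}(\xi)=\frac1{D}\exp\Bigl(-\frac i2\,\frac{D'}{D}\,|\xi|^2\Bigr)\bigg|_{\lambda_*},
\end{equation}
where $D''=-\alpha K'D$, $D(0)=i\delta$ and $D'(0)=1$.

By \eqref{imW} and \eqref{dom}, $|\psi(\xi)|\le1/D_A$, which has a finite mean by \eqref{mom}. Both sides of \eqref{meanpsi} are therefore continuous in $\xi$. Setting $\xi=0$ gives
\[\EE\,(\det J)^{-1/2}=1/D(\lambda_*).\]
Finally, we let $\delta\to0$. On the left we use \eqref{dom} and dominated convergence. On the right, $D$ tends to $D_\alpha$, which is not zero by Section \ref{s:frw}. This gives our main result.

\medskip\noindent\textbf{Result 3.} \emph{In the limiting distribution of Result 2, at every $z_*>0$, the mean of $D_A^{-\kappa}$ is finite for $0<\kappa<2$, and}
\begin{equation}\label{R3}
\boxed{\;\EE\left[\frac{i^{\,n}}{D_A}\right]=\frac1{D_\alpha(z_*)},\qquad \alpha=1-f+if.\;}
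\end{equation}

In terms of the exact spacetimes themselves, Results 2 and 3 say that
\[\lim_{Y\to\infty}\ \lim_{\eps\to0}\ \EE\bigl[i^{\,n}\min(1/D_A,Y)\bigr]=1/D_\alpha(z_*),\]
where rays which reach no source are counted as zero.

\subsection{A universe with no dust left}

The process $\Gamma$ can be written as $f$ times the process with $f=1$. The limiting distribution is therefore continuous in $f$ up to $f=1$. This last case is reached by any sequence of models with $f\to1$, provided that $\eps\to0$ fast enough. The smoothness parameter is then $\alpha=i$.

For $\Lambda=0$, which is the case treated in \cite{shalaby}, equation \eqref{DR} is solved by powers of $1+z$, and we get
\begin{equation}\label{eds}
\EE\left[\frac{i^{\,n}}{D_A}\right]=\frac{2\nu H_0\,(1+z)^{5/4}}{(1+z)^{\nu}-(1+z)^{-\nu}},\qquad \nu=\frac14\sqrt{25-24i}.
\end{equation}
The same expression gives the Einstein--de Sitter amplitude for $\nu=1/4$, and the empty-beam amplitude for $\nu=5/4$.

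\subsection{A check with one lens plane}

For a single plane with optical depth $\kappa_\star$, the squared shear $x$ has the density $\frac12\kappa_\star(\kappa_\star^2+x)^{-3/2}$ \cite{no}. In this case $D_A=D_0|1-x|^{1/2}$, with $n=0$ for $x<1$ and $n=1$ for $x>1$. The two ranges contribute $1/(1+\kappa_\star^2)$ and $i\kappa_\star/(1+\kappa_\star^2)$ to the mean of $i^nD_0/D_A$.

Their sum is $1/(1-i\kappa_\star)$. This is the amplitude factor $1/(1-\kappa_\star)$ of a smooth sheet with its density multiplied by $i$, in agreement with \eqref{key}.

\section{Discussion}

In an exact discrete universe, the redshift agrees with the FRW redshift up to the second-order term \eqref{R1}. An exponent such as $\langle\gamma\rangle\simeq0.7$ does not occur, which supports the conclusion of \cite{cfo} that it comes from the way the lattice cells were joined.

The broader claim of \cite{cf,shalaby}, that averaging the matter changes the optics, is nevertheless true, and \eqref{R3} gives it an exact form. If we smooth the matter first, the distance is $D_1$. If we propagate the light first and then average its amplitude, the density of the point masses is multiplied by $i$. This difference remains however small the masses are.

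At low redshift, equation \eqref{DR} gives
\[\frac{D_0}{D_\alpha}=1+\tfrac14(1-f)\Omega_mz^2+\tfrac i4f\Omega_mz^2+O(z^3).\]
The imaginary part comes only from beams with odd $n$, whose images are mirror-reversed. To this order, they carry exactly the amplitude that the Dyer--Roeder beam lacks in comparison with FRW. In particular, the limit is not described by a Dyer--Roeder beam with any real $\alpha$. There is no conflict with \cite{fleury}, where the clumps are opaque and the shear is neglected. Our effect comes from impact parameters comparable to the Einstein radius, which is of order $\eps^{3/2}$.

Equation \eqref{R3} also constrains quantities that carry no phase. Separating even and odd $n$, we get at every redshift
\[\EE[1/D_A]\ \ge\ |\operatorname{Re}(1/D_\alpha)|+|\operatorname{Im}(1/D_\alpha)|.\]
Since \eqref{R3} has no free parameter and holds at any optical depth, it can also serve as a test of multi-plane ray tracing.

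The results have definite limits. They concern infinitesimal beams in a flat background, averaged over the ensemble in a fixed direction. An average over sources would weight the beams differently. The regular lattice is not covered, because it violates properties 2 and 3. Finally, Result 2 determines the whole distribution of $D_A$, but we have evaluated only the moment \eqref{R3} in closed form, and we have not estimated the rate of convergence.

\renewcommand{\bibname}{References}
\end{document}
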